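# How many weight moments does sequentially interacting MCMC need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brockwell, Del Moral and Doucet showed that sequentially interacting MCMC has $L_p$ error $O(N^{-1/2})$ when the importance weights are bounded. We replace boundedness by a moment condition of optimal order. The number of finite weight moments that guarantees this rate at level $n$ is, up to absolute constant factors,
$$np+\frac{n^2}{\log^2(2+n/p)}.$$
Under our condition we also prove a central limit theorem and find the exact limit of the rescaled $L_p$ error. Finally, the rate holds at every level and for every $p$, from almost every starting point, if and only if all weights have finite moments of every order.

## 1. Setting and previous results

Let $E_0$ be a single point, with probability measure $\pi_0$. For $k\ge1$, let $q_k$ be a Markov kernel from $E_{k-1}$ to a measurable space $E_k$. Let $w_k:E_k\to[0,\infty)$ be measurable, with
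$$Q_k=\pi_{k-1}q_k,\qquad Q_k(w_k)=1,\qquad \pi_k=w_kQ_k .$$
Here $wQ$ is the measure with density $w$ relative to $Q$. We write $Q(f;A)=Q(f1_A)$, and $\|f\|$ for the supremum norm.

Fix a starting point $x=(x_1,\dots,x_n)$ with every $w_k(x_k)>0$. Put $X_k^0=x_k$ and
$$\mu_k^i=\frac1{i+1}\sum_{j=0}^i\delta_{X_k^j},\qquad \mu_0^i=\pi_0 .$$
At iteration $i\ge1$, for $k=1,\dots,n$ in turn, draw $Y_k^i\sim\mu_{k-1}^iq_k$. Set $X_k^i=Y_k^i$ with probability $1\wedge w_k(Y_k^i)/w_k(X_k^{i-1})$, and $X_k^i=X_k^{i-1}$ otherwise.

When $E_k=E^k$ and $q_k$ appends one coordinate, this is the SIMCMC algorithm of [1]. The normalization of the weights does not affect the algorithm. We study the bound
$$\sup_{N\ge0}\ \sup_{\|f\|\le1}\ \sqrt{N+1}\,\big\|\mu_n^N(f)-\pi_n(f)\big\|_{L_p}<\infty. \tag{$B_{n,p}$}$$

The best previous results known to me are the following.

- Theorem 3.1 of [1] gives $(B_{n,p})$ for all $p$, uniformly in $x$, when the weights are bounded.
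- Del Moral and Doucet [2] obtain $L_p$, exponential and level-uniform estimates for general interacting MCMC. Bercu, Del Moral and Doucet [3] prove a multilevel central limit theorem. Both papers assume uniformly ergodic kernels, as does the analysis of a related sequential scheme in [4].
- The limit theorems in [5, 6] relax uniform ergodicity to geometric drift conditions. These still exclude essentially unbounded weights here, since the independence sampler is then not geometrically ergodic [7].
- For importance-resampling MCMC, a different algorithm, Atchadé [8] treats two levels with weights dominated by a geometric drift function. Atchadé and Wang [9] prove multilevel $L_2$ bounds for bounded weights.
- For $n=1$, an ordinary independence sampler, unbounded weights are well understood. Deligiannidis and Lee [10] characterize finite asymptotic variance. Deligiannidis, Jacob, Khribch and Wang [11] give total variation rates under moment conditions.

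## 2. New results

The starting states remain in the empirical measures forever, so the moment condition must take them into account. Define
$$\rho_0=\pi_0,\qquad \rho_k=\delta_{x_k}+w_k\,(\rho_{k-1}q_k).$$
For $r\ge1$, our assumption is
$$\rho_{k-1}q_k(w_k^r)<\infty\qquad(1\le k\le n). \tag{$M_r$}$$
Expanding the recursion gives $\rho_{k-1}q_k(w_k^r)=Q_k(w_k^r)+\sum_{j<k}\psi_{j,k}(x_j)$, where $\psi_{j,k}\ge0$ and $\pi_j(\psi_{j,k})=Q_k(w_k^r)$. Hence, if $Q_k(w_k^r)<\infty$ for all $k\le n$, then $(M_r)$ holds for $\pi_1\otimes\dots\otimes\pi_n$-almost every $x$.

To state the variance, let $Q$ be a probability measure, let $v\ge0$ with $Q(v)>0$, and let $Q(vf)=0$. Put $m(t)=Q(v\wedge t)$, $F(t)=Q(vf;v\le t)$ and
$$V(Q,v,f)=\frac1{Q(v)}\left[2Q\Big(\frac{v^2f^2}{m(v)};v>0\Big)+2\int_0^\infty\frac{F(t)^2}{m(t)^2}\,dt-Q(vf^2)\right]. \tag{1}$$

**Theorem 1.** Let $p\ge1$. Assume $(M_r)$ for some $r$ with
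$$2(p+2)\sinh(2n/\sqrt r)\le\sqrt r. \tag{2}$$

(a) The bound $(B_{n,p})$ holds.

(b) For bounded $f$, put $f_n=f-\pi_n(f)$ and $f_{k-1}=q_k(w_kf_k)$. Then
$$\sigma^2=\sum_{k=1}^n\binom{2(n-k)}{n-k}V(Q_k,w_k,f_k)$$
is finite. The variable $\sqrt N(\mu_n^N(f)-\pi_n(f))$ converges in law to $\sigma Z$, where $Z$ is standard normal, and its $L_p$ norm converges to $\sigma\|Z\|_{L_p}$.

(c) If the weights are bounded, $(B_{n,p})$ holds uniformly in $x$.

For example, (2) holds if $r\ge\max\{4n^2,\,5n(p+2)\}$. Part (c) is Theorem 3.1 of [1], and part (b) extends the variance formula of [3] to unbounded weights.

Condition (2) is optimal up to absolute constants. Put
$$\Lambda(r,p)=\sqrt r\,\log(1+\sqrt r/p).$$

**Theorem 2.** There is an absolute constant $C_0\ge1$ with the following property. If $r,p\ge1$ and $n\ge C_0\Lambda(r,p)$, there are a countable model and a starting point for which $(M_r)$ holds and $(B_{n,p})$ fails. The model can be taken in the path-space form of [1], and the starting point has positive $\pi_1\otimes\dots\otimes\pi_n$-probability.

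**Corollary 3.** Let $r_*(n,p)$ be the infimum of those $r\ge1$ for which $(M_r)$ implies $(B_{n,p})$ in every model. Then, for all $n,p\ge1$,
$$r_*(n,p)\asymp np+\frac{n^2}{\log^2(2+n/p)},$$
with absolute implied constants.

**Theorem 4.** The following are equivalent.

(i) $Q_k(w_k^r)<\infty$ for all $k\le n$ and all $r<\infty$.

(ii) For $\pi_1\otimes\dots\otimes\pi_n$-almost every $x$, $(B_{k,p})$ holds for all $k\le n$ and $p\ge1$.

(iii) For some $x$, $(B_{k,p})$ holds for all $k\le n$ and $p\ge1$.

Moreover, these bounds all hold uniformly in $x$ if and only if $w_1,\dots,w_n$ are bounded.

As an example, take Gaussian targets and linear Gaussian proposals such that $Q_k$ has the covariance of $\pi_k$ but a different mean. The weights are exponentials of affine functions, so they are unbounded. Yet $(M_r)$ holds for every $r$ and every $x$.

The constant in $(B_{n,p})$ may depend on $n$. No level-uniform bound is claimed.

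## 3. Two lemmas on independence samplers

For a weight $v$ and a proposal $Q$, define the kernel $K_Q$ on $\{v>0\}$ by
$$K_Qh(y)=h(y)+Q\big[(1\wedge v/v(y))\,(h-h(y))\big].$$
By detailed balance, $vQ$ is invariant. If $v\le W$, then $K_Q(y,\cdot)\ge vQ/W$, so $K_Q$ contracts oscillations by the factor $1-Q(v)/W$. Hence, for bounded $h$ and $Q(v)>0$,
$$\operatorname{osc}(h)\le\frac W{Q(v)}\operatorname{osc}(h-K_Qh). \tag{3}$$

The first lemma is suggested by Liu's spectral analysis of the independence sampler [12]. We verify it directly.

**Lemma 5.** Let $v\le W<\infty$ and $Q(v)>0$, and let $f$ be bounded with $Q(vf)=0$. With $m,F$ as in (1), put
$$L(t)=\frac t{m(t)},\qquad G(t)=\int_0^t\frac{F(s)}{m(s)^2}\,ds,\qquad g=fL(v)-G(v).$$
Then $g-K_Qg=f$ and $\|g\|\le2W\|f\|/Q(v)$ on $\{v>0\}$. For $\eta=vQ/Q(v)$,
$$\eta\big(K_Q(g^2)-(K_Qg)^2\big)=V(Q,v,f).$$

*Proof.* The function $L$ is locally absolutely continuous, with $L'(t)=Q(v;v\le t)/m(t)^2\ge0$. Thus $|G|\le\|f\|L$, and $L(W)=W/Q(v)$ gives the bound on $g$.

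We have $(g-K_Qg)(y)=f(y)-J(v(y))$, where $J(s)=Q[(1\wedge v/s)(g+G(s))]$. Two applications of Fubini's theorem give
$$Q[v(G(s)-G(v));v\le s]=\int_0^sL'(t)F(t)\,dt=Q[vf(L(s)-L(v));v\le s].$$
Therefore $Q[v(g+G(s));v\le s]=L(s)F(s)$. The function $J$ is locally absolutely continuous on $(0,\infty)$, and almost everywhere
$$J'(s)=-\frac{L(s)F(s)}{s^2}+\frac{m(s)}s\,\frac{F(s)}{m(s)^2}=0.$$
Since $J(W)=L(W)F(W)/W=0$, we get $J=0$.

The last expression in the lemma equals $2\eta(fg)-\eta(f^2)$. Since $Q(vf;v>t)=-F(t)$, we have $-Q(vfG(v))=\int_0^\infty F^2/m^2$. This gives (1). ∎

The second lemma uses the fact that unnormalized empirical measures only increase.

**Lemma 6.** Let $R^1,R^2,\dots$ be probability measures such that $(i+1)R^i$ is nondecreasing in $i$. Let $v\le W\le\infty$, and put $\varepsilon_i=R^i(v)/W$, with $\varepsilon_i=0$ if $W=\infty$. The chain started at $y$, with transition $K_{R^i}$ at step $i$, satisfies
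$$\operatorname{Law}(X^i)\le\delta_y+\frac1{v(y)}\Big[\sum_{j=1}^i(i-j+1)\prod_{l=j+1}^i(1-\varepsilon_l)\Big]\,vR^i .$$

*Proof.* Put $b_0=0$ and $b_i=(1-\varepsilon_i)b_{i-1}+1/((i+1)v(y))$. We show by induction that $\operatorname{Law}(X^i)\le\delta_y+b_i(i+1)vR^i$.

Write $K_{R^i}(z,\cdot)=vR^i/W+P_i(z,\cdot)$, omitting the first term if $W=\infty$. Then $P_i\ge0$ and $(vR^i)P_i=(1-\varepsilon_i)vR^i$. By the induction hypothesis and monotonicity, $\operatorname{Law}(X^{i-1})\le\delta_y+b_{i-1}(i+1)vR^i$. Hence
$$\operatorname{Law}(X^i)\le\delta_yK_{R^i}+(1-\varepsilon_i)b_{i-1}(i+1)vR^i.$$
The inequality $\delta_yK_{R^i}\le\delta_y+vR^i/v(y)$ completes the induction. Now solve the recursion for $b_i$ and use $(i+1)/(j+1)\le i-j+1$. ∎

## 4. Proof of Theorem 1

We truncate each weight at a power of $N$ that depends on its level. We analyze the truncated algorithm by the Poisson equation method used in [1–3], and then remove the truncation with Lemma 6. Throughout, $N$ is large and constants $C$ do not depend on $N$. Note that (2) implies $r\ge4(p+2)n\ge12n$.

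### Step 1. Truncation

Define $s_0=0$ and
$$r(s_k-s_{k-1})=1+\frac p2+4\sum_{j<k}s_j. \tag{4}$$
Then $s_1=(p+2)/(2r)$ and $s_{k+1}-2s_k+s_{k-1}=4s_k/r$. So $s_k=s_1\sinh(k\theta)/\sinh\theta$, where $\sinh(\theta/2)=r^{-1/2}$. Since $\theta\le2/\sqrt r\le\sinh\theta$, condition (2) gives $s_n\le1/8$. Put
$$W_k=N^{s_k-s_{k-1}},\qquad \Pi_k=W_1\cdots W_k=N^{s_k}\le N^{1/8},\qquad v_k=w_k\wedge W_k.$$
The truncated model is
$$\eta_0=\pi_0,\qquad R_k=\eta_{k-1}q_k,\qquad z_k=R_k(v_k),\qquad \eta_k=v_kR_k/z_k.$$
Let $\|\cdot\|_1$ denote the total variation norm. We have
$$\|v_kR_k-\pi_k\|_1\le W_k\|\eta_{k-1}-\pi_{k-1}\|_1+W_k^{1-r}Q_k(w_k^r).$$
Since $W_k^r\ge N$, induction gives
$$|z_k-1|+\|\eta_k-\pi_k\|_1\le C\Pi_k/N\le CN^{-7/8}. \tag{5}$$
In particular $z_k\ge1/2$, $R_k\le CQ_k$ and $R_k(1\wedge v_k)\ge2\kappa$, where $\kappa>0$ depends only on the model.

From now on, $X,Y,\mu$ refer to the algorithm with weights $v_k$, run for $N$ iterations. When $k$ is fixed we often drop it and write
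$$R^j=\mu_{k-1}^jq_k,\qquad K_j=K_{R^j},\qquad K=K_{R_k}.$$
Given the complete trajectories of the lower levels, level $k$ is a Markov chain with transitions $K_j$. All martingales at level $k$ refer to the filtration generated by those trajectories and the past of level $k$.

We borrow a notation from random matrix theory [13]. Write $U\prec a$, or $U=O_\prec(a)$, if for all $\epsilon,b>0$ we have $\mathbb P(|U|>N^\epsilon a)\le N^{-b}$ for large $N$. This is required uniformly in iteration indices up to $N$, in the starting point, and in deterministic test functions, which may depend on $N$.

The relation is preserved by products, and by sums and maxima of polynomially many terms. If $U\prec a$, $a\ge1$ and $|U|\le N^C$, then $\|U\|_{L_b}=O(N^\epsilon a)$ for all $b$ and $\epsilon$.

### Step 2. A rough concentration bound

**Lemma 7.** For $\|f\|\le1$ and $0\le i\le N$,
$$\|(K_i-K)f\|\prec\frac{\Pi_{k-1}}{\sqrt{i+1}},\qquad \mu_k^i(f)-\eta_k(f)\prec\frac{\Pi_k}{\sqrt{i+1}}. \tag{6}$$

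*Proof.* The second estimate is trivial at level $0$. Assume it at level $k-1$. Then $(R^i-R)(h)\prec\Pi_{k-1}/\sqrt{i+1}$ for $\|h\|\le1$.

Put $\alpha_t=1\wedge v/t$, with $\alpha_0=1_{\{v>0\}}$ and $\alpha_\infty=0$. For $0\le h\le1$, the map $t\mapsto R(\alpha_th)$ is continuous and nonincreasing on $[0,\infty]$. Choose $0=t_0\le\dots\le t_N=\infty$ so that its successive decrements are at most $1/N$. By monotonicity of $\alpha_t$,
$$\sup_t|(R^i-R)(\alpha_th)|\le\max_l|(R^i-R)(\alpha_{t_l}h)|+\frac1N\prec\frac{\Pi_{k-1}}{\sqrt{i+1}}.$$
Taking $h=f^+,f^-,1$ proves the first estimate.

For the second estimate, we may assume $\eta_k(f)=0$. Let $g$ be given by Lemma 5 for $(R,v,f)$, so that $\|g\|\le4W$. Put
$$\xi_j=g(X^j)-K_jg(X^{j-1}),\qquad \varphi_j=(K_j-K)g.$$
Then
$$\sum_{j=0}^if(X^j)=\sum_{j=1}^i\xi_j+\sum_{j=1}^i\varphi_j(X^{j-1})+g(X^0)-Kg(X^i). \tag{7}$$
By Azuma's inequality, the first sum on the right is $O_\prec(W\sqrt i)$. By the first estimate, $\|\varphi_j\|\prec\Pi_k/\sqrt j$. Summing completes the induction. ∎

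Let $T_k=\lceil\Pi_k^2\rceil$ and
$$\mathcal G_k=\{\mu_{k-1}^jq_k(v_k)\ge\kappa\ \text{ for all }T_k\le j\le N\}.$$
This event depends only on the levels below $k$. For $j\ge T_k$, (6) gives $(R^j-R)(1\wedge v)\prec1/W_k$. Since $W_k$ is a positive power of $N$,
$$\mathbb P(\mathcal G_k^c)=O(N^{-b})\qquad\text{for every }b. \tag{8}$$

### Step 3. Linearization

Put $D_kf=q_k(v_kf)/z_k$. Then $\eta_{k-1}(D_kf)=\eta_k(f)$ and $\|D_kf\|\le2W_k\|f\|$.

**Lemma 8.** If $\|f\|\le1$ and $\eta_k(f)=0$, then, with $\xi_j$ as in (7),
$$\sum_{j=0}^if(X_k^j)=\sum_{j=1}^i\xi_j+\sum_{j=1}^i\mu_{k-1}^j(D_kf)+O_\prec(\Pi_k^2).$$

*Proof.* By (7), we must compare $\sum\varphi_j(X^{j-1})$ with $\sum\mu_{k-1}^j(D_kf)$. The $j$th term of each sum is $O_\prec(\Pi_k/\sqrt j)$, so the indices $j\le T=T_k$ contribute $O_\prec(\Pi_k^2)$. We may therefore assume $i>T$ and, by (8), work on $\mathcal G_k$.

For $j\ge T$, let $\Phi_j=vR^j/R^j(v)$ be the invariant law of $K_j$. Then $\Phi_j(\varphi_j)=\Phi_j(g-Kg)=\Phi_j(f)$. By (6),
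$$\Phi_j(f)-\mu_{k-1}^j(D_kf)=\mu_{k-1}^j(D_kf)\,\frac{z_k-R^j(v)}{R^j(v)}\prec\frac{\Pi_k^2}j .$$
These differences sum to $O_\prec(\Pi_k^2)$.

It remains to sum $\varphi_j(X^{j-1})-\Phi_j(\varphi_j)$. Let $h_j$ be the bounded solution of
$$h_j-K_jh_j=\varphi_j-\Phi_j(\varphi_j),\qquad h_j(x_k)=0.$$
It exists by Lemma 5 and depends only on the lower levels. By (3), $\|h_j\|\le CW\|\varphi_j\|\prec\Pi_k^2/\sqrt j$.

Also $(I-K_j)(g+h_j)=f-\Phi_j(f)$. This has two consequences. First, $\operatorname{osc}(g+h_j)\le CW$ by (3). Second, for $j>T$,
$$(I-K_j)(h_j-h_{j-1})=(K_j-K_{j-1})(g+h_{j-1})+\text{constant}.$$
Since $\|R^j-R^{j-1}\|_1\le2/(j+1)$, another use of (3) gives $\|h_j-h_{j-1}\|\le CW^2/j$.

The remaining sum equals
$$\sum_{j=T+1}^i\big[h_j(X^j)-K_jh_j(X^{j-1})\big]+\sum_{j=T+1}^i(h_j-h_{j-1})(X^{j-1})+h_T(X^T)-h_i(X^i).$$
Apply Azuma's inequality to the first sum, conditionally on the lower levels. Since $\sum_j\|h_j\|^2\prec\Pi_k^4$, that sum is $O_\prec(\Pi_k^2)$. The bounds above show the same for the other terms. ∎

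Fix $\|f\|\le1$. Put $\tilde f_n=f-\eta_n(f)$ and $\tilde f_{k-1}=D_k\tilde f_k$. Then $\eta_k(\tilde f_k)=0$, $\tilde f_0=0$ and $\|\tilde f_k\|\le C\Pi_n/\Pi_k$. Let $g_k$ and $\xi_{k,j}$ be the corresponding Poisson solutions and martingale differences. We have $\|g_k\|\le C\Pi_n$.

Iterate Lemma 8 over the levels. Each iteration multiplies earlier remainders by $O(\log N)$, so
$$(N+1)\big(\mu_n^N(f)-\eta_n(f)\big)=M+O_\prec(N^{1/4}),\qquad M=\sum_{k=1}^n\sum_{j=1}^NA_{n-k}(j)\,\xi_{k,j}, \tag{9}$$
where $A_0=1$ and
$$A_l(j)=\sum_{j\le j_1\le\dots\le j_l\le N}\ \prod_{a=1}^l\frac1{j_a+1}.$$
Each $A_l$ is nonincreasing. For $0<y<1$ we have $A_l(\lceil yN\rceil)\le\log^l(2/y)$ and $A_l(\lceil yN\rceil)\to\log^l(1/y)/l!$. By dominated convergence,
$$\frac1N\sum_{j=1}^NA_l(j)^2\longrightarrow\binom{2l}l. \tag{10}$$

### Step 4. The variances converge

Put $\tilde V_k=V(R_k,v_k,\tilde f_k)$. We claim that
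$$\sup_{\|f\|\le1}\tilde V_k\le C,\qquad \tilde V_k\to V(Q_k,w_k,f_k)<\infty\quad\text{for each fixed }f. \tag{11}$$

Let $H_n=1$ and $H_{k-1}=q_k(w_kH_k)$. Then $|\tilde f_k|\le CH_k$. By downward induction, $H_k\in L^{r/(n-k)}(\pi_k)$. Indeed, for $a=r/(n-k+1)$, Jensen's inequality gives
$$\pi_{k-1}(H_{k-1}^a)\le\pi_k(w_k^{a-1}H_k^a).$$
The right side is finite by Hölder's inequality, because $w_k\in L^{r-1}(\pi_k)$ and $\frac{a-1}{r-1}+\frac{a(n-k)}r\le1$. Since $r\ge2n$, a further use of Hölder's inequality gives
$$\pi_k\big((1+w_k)H_k^2\big)<\infty. \tag{12}$$
Downward induction and dominated convergence also show that $\tilde f_k\to f_k$ wherever $H_k<\infty$.

Drop the index $k$, and let $\tilde m,\tilde F$ be the functions in (1) for $(R,v,\tilde f)$. Recall that $R\le CQ$ and $\|R-Q\|_1\to0$. Hence $\tilde m$ and $\tilde F$ converge pointwise to their untruncated counterparts.

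We have $\tilde m(t)\ge2\kappa(t\wedge1)$. So the first and third integrands in (1) are at most $Cw(1+w)H^2$, which is $Q$-integrable by (12). For the middle integrand, using $R(v\tilde f)=0$,
$$\frac{\tilde F(t)^2}{\tilde m(t)^2}\le C\,\frac{Q(wH;w\le t)^2}{t^2}\,1_{\{t\le1\}}+C\,Q(wH;w>t)^2\,1_{\{t>1\}}.$$
This bound is integrable in $t$, since
$$\int_0^\infty\frac{Q(wH;w\le t)^2}{t^2}\,dt=\iint\big(w(y)\wedge w(y')\big)H(y)H(y')\,Q(dy)Q(dy')\le\pi(H^2)$$
and $\int_0^\infty Q(wH;w>t)^2\,dt\le\pi(H)\,\pi(wH)$. Dominated convergence proves (11).

### Step 5. Limit theorems for the truncated algorithm

Let $\Gamma=K(g_k^2)-(Kg_k)^2$ at level $k$. Lemma 5 gives $\eta_k(\Gamma)=\tilde V_k$. By the first estimate in (6), the conditional variance of $\xi_{k,j}$ is $\Gamma(X_k^{j-1})+O_\prec(\Pi_n^3/\sqrt j)$. By the second estimate, the sum of these variances over $j\le i$ is
$$i\tilde V_k+O_\prec(\Pi_n^3\sqrt N)=i\tilde V_k+O_\prec(N^{7/8}).$$

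Order the pairs $(k,j)$ lexicographically. Then $M$ is the terminal value of a martingale whose increments are bounded by $CN^{1/8}\log^nN$. Summation by parts gives its predictable quadratic variation:
$$\langle M\rangle=\sum_{k=1}^n\tilde V_k\sum_{j=1}^NA_{n-k}(j)^2+O_\prec(N^{7/8}).$$

The Burkholder–Rosenthal inequality [14, Theorem 2.11] states that, for $b\ge2$,
$$\|M\|_{L_b}\le C_b\big(\|\langle M\rangle^{1/2}\|_{L_b}+\|\max|\Delta M|\|_{L_b}\big).$$
With (10) and (11), it gives $\|M\|_{L_b}=O(\sqrt N)$ for every $b$, uniformly in $f$.

For fixed $f$, we have $\langle M\rangle/N\to\sigma^2$ in probability, and the increments of $M/\sqrt N$ tend uniformly to zero. The martingale central limit theorem [14, Corollary 3.1] therefore gives $M/\sqrt N\Rightarrow\sigma Z$. The moment bounds give convergence of all absolute moments.

By (5) and (9), the same conclusions hold for $\sqrt N(\mu_n^N(f)-\pi_n(f))$ in the truncated algorithm.

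No constant so far depends on $x$. If the weights are bounded, truncation has no effect for large $N$. This proves (c).

### Step 6. Removing the truncation

On $\mathcal G_k$, apply Lemma 6 conditionally on the lower levels. The bracket in that lemma is at most
$$\sum_{d\ge0}(d+1)(1-\kappa/W_k)^{(d-T_k)_+}\le C(T_k+W_k)^2\le C\Pi_k^4.$$
Thus, on $\mathcal G_k$ and for $i\le N$, the conditional law of $X_k^i$ is at most $\delta_{x_k}+C\Pi_k^4\,w_k(\mu_{k-1}^iq_k)$. The constant now depends on $x$.

Put $\mathcal H_k=\mathcal G_1\cap\dots\cap\mathcal G_k$. Induction on $k$ gives the inequality of measures
$$\mathbb E[1_{\mathcal H_k}\mu_k^i]\le C\Big(\prod_{j\le k}\Pi_j^4\Big)\rho_k\qquad(i\le N).$$
Consequently,
$$\mathbb P\Big(\mathcal H_{k-1},\ \max_{i\le N}w_k(Y_k^i)>W_k\Big)\le CN^{1+4\sum_{j<k}s_j}\,\rho_{k-1}q_k(w_k>W_k).$$
By $(M_r)$, the last factor is $o(W_k^{-r})$. By (4), the right side is then $o(N^{-p/2})$.

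For large $N$ we have $w_k(x_k)\le W_k$. The original and truncated algorithms can then be coupled to agree until some proposal has $w_k(Y_k^i)>W_k$. By (8) and the last display, they disagree by time $N$ with probability $o(N^{-p/2})$.

Both errors are bounded by $2$, so their $p$th absolute moments differ by $o(N^{-p/2})$. Step 5 now gives (a) and (b). ∎

## 5. Proof of Theorem 2

The construction alternates two effects. Levels with large weights prolong a visit to a rare state. Levels with small weights then make that state much rarer under the target, while the algorithm still reaches it because nothing else acceptable is proposed. The moment condition now permits larger weights, and the cycle repeats.

### The model

Let $t_1=10$ and $t_{j+1}=\exp(\exp t_j)$. Every level has state space $E=\{\mathsf a,\mathsf b,\mathsf d,\mathsf c_1,\mathsf c_2,\dots\}$.

Set $q_1(\mathsf c_j)=1/t_j$, and divide the remaining mass equally between $\mathsf a$ and $\mathsf b$. For $k\ge2$, set
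$$q_k(\mathsf a,\cdot)=\tfrac12(\delta_{\mathsf a}+\delta_{\mathsf b}),\qquad q_k(\mathsf b,\cdot)=q_k(\mathsf d,\cdot)=\delta_{\mathsf d},\qquad q_k(\mathsf c_j,\cdot)=\delta_{\mathsf c_j}.$$
For real exponents $u_k$ to be chosen, use the unnormalized weights
$$\hat w_k(\mathsf a)=\hat w_k(\mathsf b)=1,\qquad \hat w_k(\mathsf d)=0,\qquad \hat w_k(\mathsf c_j)=t_j^{u_k}.$$
Start every level at $\mathsf b$.

Put $\lambda_k=1-u_1-\dots-u_k$, with $\lambda_0=1$. We shall ensure that
$$ru_k<\lambda_{k-1}\qquad\text{for every }k. \tag{13}$$
Then all $\lambda_k$ are positive, the weights can be normalized, and $\pi_k(\mathsf b)>0$. Moreover $Q_k(\mathsf c_j)$ is proportional to $t_j^{-\lambda_{k-1}}$, so $Q_k(w_k^r)<\infty$. For $k\ge2$ we have $\rho_{k-1}q_k=Q_k+\delta_{\mathsf d}$. Hence $(M_r)$ holds.

For the path-space form, take $\gamma_k(y_1,\dots,y_k)=\prod_{l\le k}q_l(y_{l-1},y_l)\hat w_l(y_l)$, and start each level at $(\mathsf a,\dots,\mathsf a,\mathsf b)$. The last coordinates evolve exactly as above.

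### Locked levels

Let $t=t_j\to\infty$, and write $\mathsf c=\mathsf c_j$ and $\ell=\log t$. Condition on the event $Y_1^1=\mathsf c$, which has probability $1/t$. We write "whp" for "with conditional probability tending to one."

All time horizons below are bounded by a fixed power of $t$. Whp no $\mathsf c_{j'}$ with $j'>j$ is proposed at level $1$ during that time, and hence none appears at any level. For large $t$, every state that appears, other than $\mathsf c$, then has weight at most $\ell$.

For $\tau>0$, put $T=\lfloor t^\tau\rfloor$. Call level $k$ **$\tau$-locked** if there is a deterministic integer $s=o(T)$ such that whp
$$X_k^i\in\{\mathsf b,\mathsf c\}\quad(0\le i\le T),\qquad X_k^i=\mathsf c\quad(s\le i\le T).$$

**Lemma 9.** If level $k$ is $\tau$-locked and $u_{k+1}\ge-\tau/2$, then level $k+1$ is $\tau$-locked.

*Proof.* Work on the event in the definition. Until time $T$, the only proposals at level $k+1$ are $\mathsf c$ and $\mathsf d$. So that level moves at most once, from $\mathsf b$ to $\mathsf c$. At each time in $[2s,T]$ this move has probability at least $t^{-\tau/2}/2$. Whp it occurs by time $2s+t^{3\tau/4}=o(T)$. ∎

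**Lemma 10.** Suppose level $k$ is $\tau$-locked, the next $2m+1$ levels all have exponent $u>0$, and $\tau\le mu/2$. Then level $k+2m+1$ is $(mu/2)$-locked.

*Proof.* All these levels are $\tau$-locked by Lemma 9. Put $T=\lfloor t^\tau\rfloor$ and
$$U_l(i)=\#\{T<i'\le i:\ X_l^{i'}\ne\mathsf c\}.$$

*A one-level estimate.* Let $k<l\le k+2m+1$, and let $T'$ be at most a fixed power of $t$. Suppose that, for deterministic $\beta,\gamma>0$, whp
$$\mu_{l-1}^i(\mathsf c)\ge\gamma,\qquad \mu_{l-1}^i(E\setminus\{\mathsf b,\mathsf c\})\le\beta\qquad(T<i\le T').$$
We claim that whp
$$U_l(i)\le\ell^3\beta\gamma^{-1}t^{-u}\,i\qquad(T<i\le T'). \tag{14}$$

Condition on lower-level trajectories with the stated properties, and on $X_l^T=\mathsf c$. Let $y_i$ be the conditional probability that $X_l^i\ne\mathsf c$. A proposal of $\mathsf c$ is always accepted, and the probability of leaving $\mathsf c$ is at most $\beta\ell t^{-u}$. Thus
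$$y_T=0,\qquad y_i\le(1-\gamma)y_{i-1}+\beta\ell t^{-u},$$
and so $y_i\le\beta\ell t^{-u}/\gamma$.

By Markov's inequality, at any one time $U_l$ exceeds half the bound in (14) with probability at most $2/\ell^2$. Take a union bound over the $O(\ell)$ times $(2^aT)\wedge T'$, $a\ge1$. Since $U_l$ is nondecreasing, (14) follows.

*The first $m$ levels.* Put $T_d=\lfloor t^{\tau+du/2}\rfloor$. We show by induction on $0\le d\le m$ that whp
$$\mu_{k+d}^i(\mathsf c)\ge1/2\qquad(T\le i\le T_d).$$
For $d=0$ this follows from the definition of locking. If it holds for $d$, then $\mu_{k+d}^i(\mathsf c)\ge t^{-u/2}/4$ for $T\le i\le T_{d+1}$. Apply (14) with $\beta=1$ to get $U_{k+d+1}(i)\le4\ell^3t^{-u/2}i=o(i)$ on this range. Level $k+d+1$ spends only $o(T)$ steps outside $\mathsf c$ before time $T$. This completes the induction.

*The last $m+1$ levels.* Put $T'=\lfloor t^{mu/2}\rfloor$, so that $T\le T'\le T_m$. We show by induction on $0\le d\le m+1$ that whp
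$$\mu_{k+m+d}^i(\mathsf c)\ge1/2,\qquad U_{k+m+d}(i)\le t^{-du/2}\,i\qquad(T\le i\le T').$$
The case $d=0$ follows from the previous paragraph. Suppose the claim holds for $d$. No state outside $\{\mathsf b,\mathsf c\}$ is visited up to time $T$, so (14) applies with $\gamma=1/2$ and $\beta=t^{-du/2}$. Since $2\ell^3\le t^{u/2}$, it gives the second inequality for $d+1$. The first inequality follows as before.

At $d=m+1$ we get $U_{k+2m+1}(T')<1$. Thus this level stays at $\mathsf c$ throughout $(T,T']$. Since it is also $\tau$-locked, it is $(mu/2)$-locked. ∎

### Choosing the exponents

We may assume $r\ge9$. Otherwise replace $r$ by $9r$, which strengthens $(M_r)$ and multiplies $\Lambda$ by at most $9$.

Take $u_1=1/(2r)$, so that $\lambda_1\ge1/2$. Level $1$ accepts $\mathsf c$ at time $1$, and leaves it with probability $O(t^{-u_1})$ per step. It is therefore $1/(8r)$-locked.

Fix an integer $m$ with $1\le m<r/2$. Suppose the current level $k$ is $\tau$-locked, with $\lambda_k=\lambda$ and $\tau\le m\lambda/(4r)$. This holds at level $1$. Put $u=\lambda/(2r)$ and append the following block.

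1. Add $2m+1$ levels with exponent $u$. They satisfy (13), because $\lambda-2mu>\lambda/2=ru$. By Lemma 10, the last of them is $\tau'$-locked, where $\tau'=m\lambda/(4r)$.
2. Add $16m$ levels with exponent $-\tau'/2=-mu/4$. They satisfy (13), and they are $\tau'$-locked by Lemma 9.

After the block, $\lambda$ has become
$$\lambda+(4m^2-2m-1)u\ge\lambda\Big(1+\frac{m^2}{2r}\Big).$$
So the block can be repeated. After $J\ge1$ blocks we have used at most $20mJ$ levels, and the last is $\tau$-locked with
$$\tau\ge\frac m{8r}\Big(1+\frac{m^2}{2r}\Big)^{J-1}.$$

We now arrange $\tau>2/p$. If $p>16r$, level $1$ already suffices. Otherwise put $y=\sqrt r/p$ and distinguish two cases.

- If $y\le1/32$, take $J=1$ and $m=\lfloor16r/p\rfloor+1$. Then $m\le32y\sqrt r<r/2$.
- If $y>1/32$, take $m=\lceil\sqrt r\rceil<r/2$ and the least $J\ge1$ with $(3/2)^{J-1}>16y$.

In both cases $20mJ\le C_0\sqrt r\log(1+y)$ for an absolute constant $C_0$. Add levels with exponent $0$ until there are $n$ levels. By Lemma 9, level $n$ is $\tau$-locked with $\tau>2/p$.

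Finally, take $f=1_{\{\mathsf b\}}$ and $T=\lfloor t^\tau\rfloor$. Whp $\mu_n^T(f)=o(1)$, whereas $\pi_n(f)$ is a positive constant. Removing the conditioning gives, for some $c>0$ and all large $t=t_j$,
$$T^{p/2}\,\mathbb E|\mu_n^T(f)-\pi_n(f)|^p\ge c\,t^{\tau p/2-1}\longrightarrow\infty. \qquad∎$$

## 6. Proofs of Corollary 3 and Theorem 4

**Proof of Corollary 3.** We have
$$\operatorname{arsinh}\frac{\sqrt r}{2p+4}\ge\log\Big(1+\frac{\sqrt r}{6p}\Big)\ge\frac16\log\Big(1+\frac{\sqrt r}p\Big).$$
So (2) holds whenever $\Lambda(r,p)\ge12n$.

Let $r_0$ solve $\Lambda(r_0,p)=n$. Since $\Lambda(a^2r,p)\ge a\Lambda(r,p)$ for $a\ge1$, Theorems 1 and 2 give
$$r_0/C_0^2\le r_*(n,p)\le144\,r_0.$$
The number $y=\sqrt{r_0}/p$ solves $y\log(1+y)=n/p$. Thus $y\asymp\sqrt{n/p}$ if $n\le p$, and $y\asymp(n/p)/\log(2+n/p)$ if $n\ge p$. This gives the stated formula. ∎

**Proof of Theorem 4.** Theorem 1, applied with all large integers $r$, gives (i)⇒(ii). Clearly (ii)⇒(iii).

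Assume (iii). We prove (i) by induction on $k$, so suppose that $w_1,\dots,w_{k-1}$ have all moments. Define $\nu_0=\pi_0$ and $\nu_j=(1\wedge w_j)(\nu_{j-1}q_j)$.

At iteration $1$, the parent $X_{j-1}^1$ is selected with probability at least $1/2$. A proposal $y$ is accepted with probability at least $(1\wedge w_j(y))/(1\vee w_j(x_j))$. Hence $\operatorname{Law}(X_j^1)\ge c\,\nu_j$ for $j\le k$, with some $c>0$.

For $j<k$ and $0\le\phi\le1$, the Cauchy–Schwarz inequality gives
$$\pi_j(\phi)^2\le Q_j\big(w_j(1\vee w_j)\big)\,Q_j\big((1\wedge w_j)\phi\big).$$
By induction on $j$, $\pi_j(\phi)^{2^j}\le C\nu_j(\phi)$. Taking $j=k-1$ and $\phi=q_k(\cdot,\{w_k>N^3\})$, we obtain
$$\mathbb P\big(w_k(X_k^1)>N^3\big)\ge c'\,Q_k(w_k>N^3)^{2^{k-1}}. \tag{15}$$

Choose $b$ so that $S=\{w_k\le b\}$ has $\pi_k(S)\ge1/2$, and let $N^3>b$. Condition on the lower levels and on $X_k^1=y$, where $w_k(y)>N^3$. Apply Lemma 6 with $W=\infty$, starting at time $1$. Its monotonicity assumption is preserved by this shift. It shows that $X_k^i\in S$ has conditional probability at most $bN^2/N^3$ for $1\le i\le N$.

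For large $N$, it follows that $|\mu_k^N(S)-\pi_k(S)|\ge1/4$ with conditional probability at least $1/2$. Together with (15) and $(B_{k,p})$, this gives
$$Q_k(w_k>N^3)^{2^{k-1}}=O(N^{-p/2})\qquad\text{for every }p.$$
So $w_k$ has all moments, which proves (i).

Bounded weights give uniformity in $x$ by Theorem 1(c). Conversely, suppose $w_k$ is unbounded. For each large $N$, start level $k$ at a point with $w_k(x_k)>N^3$. The same application of Lemma 6 gives $\|\mu_k^N(S)-\pi_k(S)\|_{L_1}\ge1/8$. Hence no bound uniform in $x$ is possible. ∎
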